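\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}
\def\QQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fp{\mathfrak{p}}
\def\sC{\mathsf{C}}
\def\Hom{\operatorname{Hom}}
\def\gHom{\operatorname{\underline{Hom}}}
\def\Ext{\operatorname{Ext}}
\def\gExt{\operatorname{\underline{Ext}}}
\def\RHom{\operatorname{RHom}}
\def\Tor{\operatorname{Tor}}
\def\Coker{\operatorname{Coker}}
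\def\Ker{\operatorname{Ker}}
\def\Filt{\operatorname{Filt}}
\def\Rep{\operatorname{Rep}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\tsp{\operatorname{Spec}_{\triangle}}
\def\tsup{\operatorname{Supp}_{\triangle}}
\def\db{\mathrm{D^b}}
\def\CI{\mathrm{CI}}
\def\tb{\mathcal{S}^{\mathrm{b}}}
\def\ol{\overline}

\begin{document}
\title[Beyond the complete intersection locus]{Prime thick subcategories of derived categories beyond the complete intersection locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsui embedded the complete intersection locus of a noetherian scheme $X$ into the space of prime thick subcategories of $\db(X)$.
For excellent $X$, we extend this immersion over any finite set of closed points with Golod local rings.
Thus the whole of $X$ embeds if $X$ is a reduced space curve or a surface with rational singularities.
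We also prove that such an extension does not always exist: for three planes meeting along a line, the immersion has no continuous extension to $X$.
\end{abstract}

\maketitle

\section{Introduction}
Balmer \cite{Bal} attached a topological space to each tensor triangulated category, and recovered a noetherian scheme from its perfect complexes.
The bounded derived category $\db(X)$ of coherent sheaves on a singular scheme has no natural tensor product, so it calls for another construction, which is due to Matsui \cite{Mat}.
A thick subcategory $\cP$ of a triangulated category $\cT$ is {\it prime} if there is a smallest thick subcategory strictly containing $\cP$.
The primes form the {\it spectrum} $\tsp(\cT)$, in which the sets $\tsup(M)=\{\cP\mid M\notin\cP\}$ are a basis of closed subsets.
Write $\CI(X)$ for the set of points of $X$ whose local rings are complete intersections.
An {\it immersion} is a homeomorphism onto a subspace.

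\begin{thm}[{Matsui \cite[Theorems 1.2(2) and 3.4]{Mat}}]\label{old}
Let $X$ be a noetherian scheme.
The subcategory $\tb_X(x)=\{\cF\in\db(X)\mid \cF_x\cong0\}$ is prime exactly when $x\in\CI(X)$, and $x\mapsto\tb_X(x)$ is an immersion $\CI(X)\hookrightarrow\tsp(\db(X))$.
\end{thm}

The first assertion rests on a theorem of Pollitz \cite{Pol}.
The spectrum has since been given a structure sheaf \cite{Mat2}, and Matsukawa \cite{Mk} has introduced a relative version and computed it for $\db(X)$ when $X=\CI(X)$.
Primes attached to the other points of $X$ are also known.
If $\cO_{X,x}$ is singular and dominant in the sense of Takahashi \cite{Tak}, then the complexes which are perfect at $x$ form a prime, and Golod rings are dominant by Kobayashi and Mifune \cite{KM}.
But this prime contains $\cO_X$, so it is not a specialization of any $\tb_X(y)$.
To our knowledge, the immersion has not been extended to any point on the boundary of $\CI(X)$.
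Our main theorem does this.

\begin{thm}[Theorem \ref{ext}]\label{main}
Let $X$ be an excellent noetherian scheme, and let $Z$ be a finite set of closed points of $X$ whose local rings are Golod.
Then the immersion of Theorem \ref{old} extends to an immersion
$$
\CI(X)\cup Z\hookrightarrow\tsp(\db(X)).
$$
\end{thm}

A local ring of codepth at most two is a complete intersection or Golod, and a Cohen--Macaulay local ring of minimal multiplicity is Golod \cite[5.3.4 and 5.2.8]{Av2}.
Rational surface singularities have minimal multiplicity \cite{Art}.
We therefore obtain the following.

\begin{cor}
Let $Y$ be one of the following schemes of finite type over a field:
\begin{enumerate}[\rm(1)]
\item a Cohen--Macaulay subscheme of codimension two in a smooth variety with $Y\setminus\CI(Y)$ finite, such as a reduced curve in a smooth threefold;
\item a Cohen--Macaulay variety with isolated singularities of minimal multiplicity, such as a normal surface with rational singularities.
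\end{enumerate}
Then there is an immersion $Y\hookrightarrow\tsp(\db(X))$ for $X=Y$, and hence for every Fourier--Mukai partner $X$ of $Y$.
\end{cor}

The statement one would most like to have is that the immersion always extends to all of $X$.
We show that this is false, and that Theorem \ref{main} fails for infinite $Z$.

\begin{thm}[Theorem \ref{noext}]\label{main2}
Let $k$ be an algebraically closed field and
$$
X=\Spec k[x_1,x_2,x_3,s]/(x_1x_2,x_2x_3,x_3x_1).
$$
Let $Z$ be the set of closed points of the singular line; their local rings are Golod.
Then the immersion of Theorem \ref{old} has no continuous extension to $\CI(X)\cup Z$, and so none to $X$.
\end{thm}

Two questions remain open here.
We do not know whether the Golod hypothesis can be removed from Theorem \ref{main}.
Also, Theorem \ref{main2} concerns extensions of the canonical immersion, and does not rule out embeddings unrelated to it.

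Section 2 relates thick subcategories to modules over a free algebra.
In Section 3 we build a prime out of modules none of which deforms away from a given point, and prove Theorem \ref{main}.
In Section 4 we show that such primes cannot be chosen continuously along a line, and prove Theorem \ref{main2}.

\section{Thick subcategories and modules over free algebras}

This section sets up a form of Koszul duality.
For rings whose maximal ideal has square zero it was used by Elagin and Lunts \cite{EL}; see also \cite{Bru} for thick subcategories over hereditary algebras.
The notion of a bound module is Cohn's \cite{Coh}.

\begin{conv}
\begin{enumerate}[\rm(1)]
\item
Let $F$ be a free associative algebra over a field $k$ on finitely many, and at least two, generators of positive degree.
Modules are graded, and elements and matrices are homogeneous.
Submodules of free modules are free, so the finitely presented left modules form a hereditary abelian category $\cA$.
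We write $\gHom$ and $\gExt$ for the sums over all degrees.
\item
A subcategory of $\cA$ is {\it wide} if it is closed under kernels, cokernels, extensions and degree shifts.
A proper wide subcategory contains no nonzero free module.
Hence its objects $N$ are {\it bound}, which means $\gHom(N,F)=0$.
The functor $N^\vee=\gExt^1(N,F)$ is a duality between bound left and right modules, and $\gExt^1(N,-)=N^\vee\otimes_F-$.
The left module dual to $k$ is denoted by $k^\vee$.
\item
A {\it brick} is a module $N$ such that $\gHom(N,N)$ is a division ring in degree zero.
A {\it semibrick} is a set $\cS$ of bricks with $\gHom(N,N')=0$ for distinct $N,N'\in\cS$.
The iterated extensions of shifts of its members form a wide subcategory $\Filt\cS$, whose simple objects are these shifts \cite{Rin}.
\end{enumerate}
\end{conv}

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item Let $N$ have generators and relations in degrees in $[i,j]$.
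Then $N_{>j}$ is free, and each finitely generated submodule of $N$ is the direct sum of a free module and a module with generators and relations in $[i,j]$.
In particular, every object of a proper wide subcategory has finite length in it.
\item An infinite-dimensional brick has no nonzero finite-dimensional submodule, and a finite-dimensional brick is a shift of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Tor_1^F(k,-)$ is left exact, so the relations of a submodule have degrees in $[i,j]$.
Its generators of degree greater than $j$ occur in no relation.

(2) If a shift of $k$ embeds in a brick $N$, then some nonzero endomorphism of $N$ factors through it, and this endomorphism is invertible.
\end{proof}

Let $R$ be a noetherian local ring with residue field $k$, and $K$ the Koszul dg algebra on part of a minimal generating set of its maximal ideal.
We use two cases in which $F=\Ext_K(k,k)$ is free.
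\begin{enumerate}[\rm(A)]
\item $R$ is Golod and not a complete intersection, and we take the whole generating set.
Then $F$ has $\dim_kH_i(K)$ generators of degree $i+1$ for $i\ge1$; see \cite{Av1}.
So there are none of degree $1$, at least two of degree $2$, and at least one of degree $3$.
\item $K$ is quasi-isomorphic to $k[x_1,x_2]/(x_1,x_2)^2$. Then $F$ has two generators of degree $1$.
\end{enumerate}
In both cases $F$ is the enveloping algebra of an ideal of the homotopy Lie algebra of $R$, with quotient concentrated in degree one; see \cite[Section 10]{Av2}.
By the Poincar\'e--Birkhoff--Witt theorem, the $F$-bimodule $\Ext_R(k,k)$ has a finite filtration whose quotients are shifts of $F$, up to signs.

A dg algebra with free cohomology is formal, so $\RHom_K(-,k)$ is a duality between $\db(K)$ and the perfect dg $F$-modules.
Totalization followed by this duality gives an exact functor
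$$
\sC:\db(\cA)^{\mathrm{op}}\to\db(K)\to\db(R),\qquad \sC(F)=k.
$$
For $M\in\db(R)$ put $H(M)=\Ext_R(M,k)=\Ext_K(K\otimes_RM,k)\in\cA$.
As $F$ is hereditary, a dg $F$-module is determined by its cohomology. Thus
$$
K\otimes_RM\cong\sC(H(M)).
$$

\begin{prop}\label{dict}
\begin{enumerate}[\rm(1)]
\item If $\cX\subseteq\db(R)$ is thick, then $\{N\in\cA\mid\sC(N)\in\cX\}$ is wide.
\item If $\cW\subseteq\cA$ is wide, then $\cP(\cW)=\{M\in\db(R)\mid H(M)\in\cW\}$ is thick, and $\sC(N)\in\cP(\cW)$ if and only if $N\in\cW$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The cone in $\db(\cA)$ of a homomorphism $f$ is $(\Ker f)[1]\oplus\Coker f$.

(2) The first assertion holds since $H$ is cohomological.
A free resolution of $N$ shows that $H(\sC(N))=\Ext_R(k,k)\otimes_FN$.
This module is filtered by shifts of $N$, and so $N$ is the image of a map between two of its shifts.
\end{proof}

\section{Extending the immersion over Golod points}

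In this section we are in case (A).
Fix generators $u\neq v$ of $F$ of degree $2$.
There are words of every degree at least $2$, and $F_iF\cap F_{i+1}F=0$ for all $i$ because no letter has degree $1$.

Put $\bar f=(-1)^{|f|}f$.
A {\it derivation} is a linear map $\partial:F\to F$ of degree one with $\partial(fg)=\partial(f)g+\bar f\partial(g)$.
A {\it $\partial$-connection} on a module is a linear map $\nabla$ of degree one with $\nabla(fn)=\partial(f)n+\bar f\nabla(n)$.
Up to signs, the difference of two $\partial$-connections is a homomorphism of degree one.

\begin{dfn}
A brick $N$ is {\it obstructed} if $\gHom(N,N)=k$, both $N$ and $N^\vee$ are infinite-dimensional, and $N\otimes_kk'$ has no $\partial$-connection for any field extension $k'/k$ and any nonzero derivation $\partial$ of $F\otimes_kk'$.
A module has {\it size at most $m$} if it has a presentation with at most $m$ generators and relations, all of degrees in $[-m,m]$.
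A set of modules is {\it bounded} if their sizes are bounded.
\end{dfn}

\begin{lem}\label{step}
Let $\cS$ be a bounded semibrick of obstructed bricks.
Let $\cY$ be a bounded set of pairwise nonisomorphic bricks $Y$ such that $Y$ and $Y^\vee$ are infinite-dimensional and $\gHom(Y,\cS)=0$.
Then there are exact sequences
$$
0\to F\to N_Y\to Y(-d)^{\oplus r}\to0\qquad(Y\in\cY)
$$
such that $\cS\cup\{N_Y\mid Y\in\cY\}$ is a bounded semibrick of obstructed bricks.
\end{lem}

\begin{proof}
Let $m$ bound the sizes in $\cS\cup\cY$, and let $D$ be the largest degree of a generator of $F$.
For $L\in\cS\cup\cY$, the modules $L_{>m}$ and $L^\vee_{>m}$ are free, and $L$ and $L^\vee$ have no nonzero finite-dimensional submodules.
Fix an even $\ell\ge2m+D+2$, and let $\Omega$ be the set of words of degree $\ell$.

Choose minimal generators $x_1,x_2,\dots$ of $Y^\vee_{>3m}$; their number and degrees are bounded.
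Choose words $w_i$ ending in $vu^i$ such that $|x_i|+|w_i|$ depends neither on $i$ nor on $Y$.
The set $\cY$ is finite or of cardinality at most $|k|$, so for some $j$ there are pairwise nonproportional nonzero elements $\omega_Y\in F_jv$.
Put
$$
\xi_Y=\Big(\sum_ix_iw_i\Big)\omega_Y\in Y^\vee,\qquad d=|\xi_Y|+\ell.
$$
Let $N_Y$ be the extension of $\bigoplus_{w\in\Omega}Y(-d)$ by $F=Fe$ with class $(\xi_Yw)_{w\in\Omega}$.
These modules form a bounded set.
The module $N_Y^\vee$ is the cokernel of $F\to\bigoplus_\Omega Y^\vee(d)$, and each summand embeds in it. So $N_Y$ and $N_Y^\vee$ are infinite-dimensional.
We record two facts for $L\in\cS\cup\cY$.

(a) {\it Every map $N_Y\to L$ kills $e$.}
Suppose that $e$ has image $z\ne0$. Then $\xi_Y\otimes wz=0$ in $Y^\vee\otimes_FL$ for all $w\in\Omega$.
As $Fz$ is infinite-dimensional, some word $w_0$ of degree at most $2m+D$ has $0\ne w_0z\in L_{>m}$.
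Take $w\in\Omega$ ending in $w_0$.
By freeness, $\xi_Y\otimes wz$ is nonzero in $Y^\vee_{>m}\otimes_FL$, and its degree exceeds $2m$.
But $\Tor_1(Y^\vee/Y^\vee_{>m},L)$ vanishes in such degrees, a contradiction.

(b) {\it A nonzero map $f:L\to Y$ has degree in $[-2m,2m]$, and $f^\vee(\xi_Y)$ is a nonzero element of $L^\vee_{>m}\omega_Y$.}
The lower bound is clear.
If the degree exceeded $2m$, then $f$ would map a bound module to the free module $Y_{>m}$.
Hence the elements $f^\vee(x_i)$ lie in the free module $L^\vee_{>m}$.
They are not all zero, since the image of $f^\vee$ is infinite-dimensional.
No $w_i$ is a suffix of another, so $\sum f^\vee(x_i)w_i\ne0$.

Let $L\in\cS$. By (a) and the hypothesis, $\gHom(N_Y,L)=0$.
A map $L\to N_Y$ has components $f_w:L\to Y$ with $\sum_wf_w^\vee(\xi_Y)w=0$.
By (b) they vanish, so the map lands in $F$ and is zero.

Next let $\varphi:N_Y\to N_{Y'}$ be a nonzero map.
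By (a) we have $\varphi(e)=ge$ with $g\in F$.
Thus $\varphi$ induces maps $f_{w'w}:Y\to Y'$ of the same degree as $\varphi$, with
\begin{equation}\label{cmp}
\xi_Ywg=\sum_{w'\in\Omega}f_{w'w}^\vee(\xi_{Y'})w'\qquad(w\in\Omega).
\end{equation}
If $g=0$, then all $f_{w'w}$ vanish by (b), and $\varphi=0$ since $Y$ is bound.
So $g\ne0$, some $f_{w'w}$ is nonzero, and $|g|\le2m<\ell$.
Write \eqref{cmp} in a basis of $Y^\vee_{>m}$.
Each word on the right has a suffix of degree $\ell$ preceded by $v$.
If $|g|>0$ and $w=u^{\ell/2}$, no word on the left has this property.
Hence $g\in k$, and the terms ending in $w$ show that $\omega_Y$ and $\omega_{Y'}$ are proportional.
So $Y=Y'$, and the case $g=0$ applied to $\varphi-g$ gives $\varphi=g$.

It remains to exclude connections. The properties we use survive field extension, so we keep writing $k$ for $k'$.
Present $Y$ by a column $y$ of generators and relations $py=0$, and represent $\xi_Y$ by a column $c$ over $F$.
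Then $N_Y$ has generators $e,y_w$ and relations $py_w=cwe$.
Let $\nabla$ be a $\partial$-connection on $N_Y$.
As $(N_Y)_1=0$, we have $\nabla e=0$, and $\nabla$ induces a connection on $\bigoplus_\Omega Y$.
Since $Y$ has no endomorphism of degree one, this is a direct sum of copies of one connection $y\mapsto\alpha y$.
So $\partial p+\bar p\alpha=\gamma p$ and $\nabla y_w=\alpha y_w+\beta_we$ for some matrices $\gamma,\beta_w$.
Applying $\nabla$ to the relations gives
$$
\gamma cw+\bar p\beta_w=\partial(c)w+\bar c\,\partial(w).
$$
After applying the bar, this reads $\xi_Y\partial(w)=\xi'w$ in $Y^\vee$, where $|\xi'|=|\xi_Y|+1$.
Taking a nonzero coordinate of $\xi_Y$ and using $F_iF\cap F_{i+1}F=0$, we get $\partial(w)=0$ for all $w\in\Omega$.
Each generator $g$ of $F$ begins a word $gw'\in\Omega$, and then $\partial(g)w'=-\bar g\partial(w')$ forces $\partial(g)=0$ in the same way.
Hence $\partial=0$.
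\end{proof}

\begin{prop}\label{max}
There is a semibrick $\cS$ of obstructed bricks such that $\Filt\cS$ is a maximal proper wide subcategory of $\cA$.
\end{prop}

\begin{proof}
We construct bounded semibricks $\cS_0\subseteq\cS_1\subseteq\cdots$ of obstructed bricks.
Lemma \ref{step} applied to the empty semibrick and $\{F/Fu\}$ gives a nonempty $\cS_0$.
Given $\cS_n$, consider all $M\notin\Filt\cS_n$ of size at most $n$ such that $M$ and $\cS_n$ generate a proper wide subcategory $\cV$.
For each such $M$ we choose a simple object $Y$ of $\cV$.
If some member of $\cS_n$ is not simple in $\cV$, let $Y$ be a simple quotient of it.
Otherwise, let $Y$ be a composition factor of $M$ which is not a shift of a member of $\cS_n$.
In both cases $\gHom(Y,\cS_n)=0$; in the first case this is because nonzero maps between members of $\cS_n$ are injective.

Take $L\in\cS_n$.
If $k\in\cV$, then $\cV$ contains a nonzero free module $L_{>j}$.
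Also, a surjection of $L^\vee$ onto a shift of $k$ shows that $\gHom(k^\vee,L)\ne0$.
Hence $Y$ is not a shift of $k$ or $k^\vee$, that is, $Y$ and $Y^\vee$ are infinite-dimensional.
By Lemma \ref{basic}(1), the chosen modules form a bounded set.
Apply Lemma \ref{step} to them to obtain $\cS_{n+1}$.

Put $\cS=\bigcup_n\cS_n$.
The objects of $\Filt\cS$ are bound, so it is proper.
If $M\notin\Filt\cS$ has size at most $n$, then the wide subcategory generated by $M$ and $\cS_{n+1}$ either is $\cA$ or contains some $Y$ together with $N_Y$.
In the latter case it contains $F$, and is again $\cA$.
\end{proof}

\begin{prop}\label{local}
Let $R$ be an excellent Golod local ring which is not a complete intersection.
Then $\db(R)$ has a prime thick subcategory which contains no nonzero perfect complex, and all of whose objects vanish on $\CI(\Spec R)$.
\end{prop}

\begin{proof}
Take $\cS$ as in Proposition \ref{max}, and put $\cW=\Filt\cS$ and $\cP=\cP(\cW)$.
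Then $k=\sC(F)\notin\cP$.
Let $\cX\supsetneq\cP$ be thick and $M\in\cX\setminus\cP$.
The wide subcategory $\{N\mid\sC(N)\in\cX\}$ contains $\cW$, and it contains $H(M)$ since $K\otimes M\in\cX$.
So it is $\cA$, and $k\in\cX$.
Hence $\cP$ is prime.
If $M\ne0$ is perfect, then $H(M)$ is nonzero and finite-dimensional, so $M\notin\cP$.

Suppose that the support of some $M\in\cP$ meets $\CI(\Spec R)$.
Since the formal fibers are regular, we may assume that $R$ is complete.
The support meets the open set $\CI(\Spec R)$ in a nonempty locally closed subset of the punctured spectrum, which contains a prime $\fp$ with $\dim R/\fp=1$.
The normalization $V$ of $R/\fp$ is a discrete valuation ring; let $k'$ be its residue field and $\kappa$ its fraction field.

Take a minimal Cohen presentation $Q\to R$ and a dg algebra resolution $A\to R$ by finite free $Q$-modules.
Put $A_V=A\otimes_QV$ and $M_V=M\otimes^{\mathbf L}_QV$. The map $R\to V$ makes $A_V$ an augmented $V$-algebra.
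Computing with semifree resolutions, we get a dg algebra and a dg module over it,
$$
\cE=\RHom_{A_V}(V,V),\qquad\cM=\RHom_{A_V}(M_V,V),
$$
which are torsion-free over $V$, with finitely generated cohomology in each degree.
Consider their Bockstein spectral sequences $E_j(\cE)$ and $E_j(\cM)$ with respect to a uniformizer.
The first is a spectral sequence of algebras, and the second is one of modules over it.
Since $A\otimes_Qk\simeq K$, they begin with $F'=F\otimes_kk'$ and $H(M)\otimes_kk'$.
The dimensions of their limits are the ranks of $H^*(\cE)$ and $H^*(\cM)$.

As $R_\fp$ is a complete intersection, $A\otimes_Q\kappa$ is quasi-isomorphic to an exterior algebra.
So the ranks of $H^*(\cE)$ grow polynomially, while $F'$ grows exponentially.
Hence $E_j(\cE)$ has a first nonzero differential, say for $j=r$, and it is a nonzero derivation $\partial$ of $F'$.

The modules $N\otimes_kk'$ with $N\in\cS$ form a semibrick; let $\cW'$ be the wide subcategory they generate.
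For $j<r$ the differential of $E_j(\cM)$ is $F'$-linear up to signs.
Therefore $E=E_r(\cM)$ lies in $\cW'$, and its differential $\nabla$ is a $\partial$-connection with $\nabla^2=0$.
We claim that every such pair $(E,\nabla)$ is acyclic.
Let $N\subseteq E$ be a simple subobject in $\cW'$.
The map $N\to E/N$ induced by $\nabla$ is $F'$-linear up to signs.
It is nonzero because $N$ has no $\partial$-connection, and so it is injective.
Thus $N\oplus\nabla N$ is an acyclic subcomplex of $E$ lying in $\cW'$, and the claim follows by induction on length.

Consequently $H^*(\cM)\otimes_V\kappa=\Ext_{R_\fp}(M_\fp,\kappa)$ vanishes, contrary to $M_\fp\ne0$.
\end{proof}

\begin{thm}\label{ext}
Let $X$ be an excellent noetherian scheme and $Z$ a finite set of closed points with Golod local rings.
Then $x\mapsto\tb_X(x)$ extends to an immersion $\iota:\CI(X)\cup Z\hookrightarrow\tsp(\db(X))$.
\end{thm}

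\begin{proof}
We may assume $Z\cap\CI(X)=\emptyset$.
For $x\in Z$, let $\iota(x)$ be the preimage of the prime of Proposition \ref{local} under $\db(X)\to\db(\cO_{X,x})$.
This functor is a Verdier quotient, so $\iota(x)$ is prime; see \cite[Proposition 2.9 and the proof of Theorem 3.4]{Mat}.

Let $\cF\in\db(X)$.
The locus $\CI(X)$ is open \cite{GM}, so $T=\Supp\cF\cap\CI(X)$ is locally closed.
A point $x\in Z$ in its closure is a specialization of a point of $T$, and hence $\cF\notin\iota(x)$.
Therefore $\iota^{-1}(\tsup(\cF))$ is the union of the closure of $T$ in $\CI(X)\cup Z$ and finitely many closed points.
So $\iota$ is continuous.
If $\cF$ is perfect, this preimage is $\Supp\cF\cap(\CI(X)\cup Z)$.
Every closed subset of $X$ is the support of a perfect complex, so $\iota$ is an immersion.
\end{proof}

\section{A scheme over which the immersion does not extend}

Let $k$ be algebraically closed. Put
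$$
R_0=k[x_1,x_2,x_3]/(x_1x_2,x_2x_3,x_3x_1),\quad A=R_0[s],\quad X=\Spec A.
$$
Let $t=x_1+x_2+x_3$ and $S=R_0/(t)\cong k[x_1,x_2]/(x_1,x_2)^2$.
Since $R_0$ is the fiber product of three lines, we have
$$
U:=\Ext_{R_0}(k,k)=k\langle a_1,a_2,a_3\rangle/(a_1^2,a_2^2,a_3^2),
$$
where $a_i$ is dual to $x_i$.
The subalgebra $F=\Ext_S(k,k)$ is free on $u=a_1-a_2$ and $v=a_1-a_3$.
Writing $a=a_1$, we have $U=F\oplus Fa$, $au+ua=u^2$ and $av+va=v^2$.

For $\lambda\in k$, let $o_\lambda$ be the point $(x_1,x_2,x_3,s-\lambda)$, and let $Z=\{o_\lambda\mid\lambda\in k\}$.
{\it We assume that $x\mapsto\tb_X(x)$ has a continuous extension to $\CI(X)\cup Z$}, and derive a contradiction.
Let $\cP_\lambda$ be the image of $o_\lambda$.
We regard $\sC(N)\in\db(S)$ as a complex supported at $o_\lambda$, and put
$$
\cW_\lambda=\{N\in\cA\mid\sC(N)\in\cP_\lambda\},\qquad\cW=\bigcup_\lambda\cW_\lambda.
$$
Let $B_\lambda$ be the graded endomorphism ring of the residue field of $o_\lambda$ in $\db(X)/\cP_\lambda$. It receives a map from $U$.
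A matrix $p$ over $F$ or $U$ is viewed as a map of free left modules, and it {\it resolves} its cokernel if it is injective.

\begin{lem}\label{cont}
\begin{enumerate}[\rm(1)]
\item $\cW_\lambda$ is wide, is not the intersection of two strictly larger wide subcategories, and contains neither $k$ nor $k^\vee$.
\item Each finite subset of $\cW$ lies in some $\cW_\lambda$, so $\cW$ is proper and wide.
If a matrix $p$ over $F$ resolves an object of $\cW$, and $p'$ has the same source and target, then $p+\lambda p'$ resolves an object of $\cW$ for almost all $\lambda$.
\item If a matrix over $U$ resolves a module which, as an $F$-module, lies in $\cW_\lambda$, then it is invertible over $B_\lambda$.
\item There is no $h\in B_\lambda$ of degree $-1$ such that $ah+ha$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of a prime consists of the primes it contains.
By continuity, the objects of $\cP_\lambda$ therefore vanish at every point of $\CI(X)$ which specializes to $o_\lambda$.
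Put $f_1=s-\lambda$, $f_2=t-f_1$ and $\cT=\db(X)/\cP_\lambda$.
The objects of $\cT$ on which $f_i$ is nilpotent form a thick subcategory, which contains $A/(f_i)\not\cong0$.
Those on which $f_i$ is invertible form a thick subcategory meeting the first in zero.
As $\cP_\lambda$ is prime,
\begin{equation}\label{nak}
f_i\text{ is invertible on no nonzero object of }\cT.
\end{equation}
So $M\in\cP_\lambda$ if and only if the cone of $f_i$ on $M$ is in $\cP_\lambda$.

(1) We have $A/(f_1,f_2)=S$, which is case (B).
By \eqref{nak}, $\cP_\lambda$ is the preimage of $\cP(\cW_\lambda)\subseteq\db(\cO_{X,o_\lambda})$.
Proposition \ref{dict} gives the first two assertions.
Neither $A$ nor its canonical module $\omega_A$ is in $\cP_\lambda$.
We have $H(A)=k$, and the sequence $0\to k\to\omega_S\to k^2\to0$ shows that $H(\omega_A)$ is a shift of $k^\vee$.

(2) The matrix $p+sp'$ is a morphism between sums of shifts of $k[s]$ in $\db(S[s])$.
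By \eqref{nak}, its cone is in $\cP_\lambda$ if and only if $p+\lambda p'$ resolves an object of $\cW_\lambda$.
By continuity, the set of such $\lambda$ is empty or cofinite.
Take $p'=0$ for the first assertion, and translate $s$ for the second.

(3) The matrix is a morphism between sums of shifts of $k$ in $\db(R_0)$. Its cone $M$ satisfies $S\otimes_{R_0}^{\mathbf L}M\in\cP_\lambda$, so $M\in\cP_\lambda$.

(4) The element $z=ah+ha$ commutes with $a$. Replacing $h$ by $hz^{-1}$, we may assume $z=1$.
Let $M=A/(x_2,x_3,f_1)=k[x_1]$, and consider the triangle $M\xrightarrow{f_2}M\xrightarrow{\pi}k\xrightarrow{\gamma}M[1]$.
Normalizing the sign of $\gamma$, we have $a=\pi\gamma$, so $\pi=ah\pi=\pi e$ with $e=\gamma h\pi$.
Hence $1-e=f_2g$ for an endomorphism $g$ of $M$ in $\cT$.
As $f_2e=0$, the morphism $e$ is idempotent, and $f_2$ is invertible on its cone.
By \eqref{nak} we get $e=1$, so $M$ is a retract of $k$ in $\cT$.
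But localization at the generic point of $\Supp M$ factors through $\cT$, and it kills $k$ but not $M$.
\end{proof}

We use (2) to define a notion of semistability, in the spirit of \cite{Kin} and of the rank functions in \cite{Coh,Sch}.
Let $G$ be the quotient of $K_0(\cA)\otimes\QQ$ by the classes of objects of $\cW$.
Let $G_+\subseteq G$ be the cone generated by the classes of free modules and of finitely generated submodules of objects of $\cW$.

\begin{lem}\label{strict}
Let $L$ be a finitely generated submodule of $N\in\cW$, and $E\in\cA$ a free module.
If $[L]+[E]=0$ in $G$, then $E=0$ and $L\in\cW$.
In particular, $G_+\cap-G_+=0$.
\end{lem}

\begin{proof}
After taking multiples and adding an object of $\cW$ to both $L$ and $N$, we have $[L\oplus E]=[N']$ in $K_0(\cA)$ with $N'\in\cW$.
Adding identity blocks, we find $\sigma:L_1\to L_0$ resolving $L$ and $\sigma':L_1\to L_0\oplus E$ resolving $N'$.
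The module $N$ is resolved by a block triangular matrix whose diagonal blocks are $\sigma$ and a matrix resolving $N/L$.
Put $\sigma_\lambda=(1-\lambda)(\sigma,0)+\lambda\sigma'$, and replace the block $\sigma$ by the component $L_1\to L_0$ of $\sigma_\lambda$.
By Lemma \ref{cont}(2), for general $\lambda$ the new matrix resolves some $N_\lambda\in\cW$, and $\Coker\sigma_\lambda\in\cW$.
There is an exact sequence
$$
0\to E\to\Coker\sigma_\lambda\to N_\lambda\to N/L\to0.
$$
Hence $E$ and $N/L$ belong to $\cW$.
\end{proof}

Let $\ol\cW$ consist of the $Y\in\cA$ such that $[Y]=0$ in $G$ and $[L]\in G_+$ for all finitely generated $L\subseteq Y$.
The kernel and the image of a map between two such modules have classes in $G_+$ with sum zero, so both classes vanish.
It follows that $\ol\cW$ is wide.
By Lemma \ref{strict} it is proper, and $\cW$ is closed under subobjects and quotients in $\ol\cW$.
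Our aim is to find simple objects of $\ol\cW$ outside $\cW$.

We detect them with finite-dimensional modules $W$.
Write $N\perp W$ if $\Hom(N,W)=0=\Ext^1(N,W)$ in degree zero.
If $p$ resolves $N$, this says that $p_W=\Hom(p,W)$ is bijective.
For a finite interval $I$, let $\cA_I$ consist of the modules with generators and relations in $I$.
Restriction to degrees in $I$ identifies $\cA_I$ with the representations of the quiver with vertex set $I$ and two arrows from each $n$ to $n+1$.
For $w\in\mathbb N^I$, let $\Rep(w)$ be the affine space of modules with dimension vector $w$.
Let $\theta_w$ be the additive function on $\cA_I$ with $\theta_w(F(-n))=w_n$, so that $\theta_w(N)=\dim\Hom(N,W)-\dim\Ext^1(N,W)$ for $W\in\Rep(w)$.
A module $N\in\cA_I$ is {\it $w$-semistable} if $\theta_w(N)=0$ and $\theta_w\ge0$ on its subobjects in $\cA_I$.
It is {\it $w$-stable} if it is simple among such modules.

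The case $C=0$ of the next lemma is a familiar consequence of \cite{Kin,SV}; compare \cite{KV} for the other case.

\begin{lem}\label{perp}
Let $N$ be $w$-semistable.
Assume either that $C=0$, or that $w$ is strictly positive and $C$ is a $w$-stable module which is not a stable factor of $N$.
Then for $\mu\gg0$ some $W\in\Rep(\mu w)$ contains the restriction of $C$ to $I$ and satisfies $N\perp W$.
\end{lem}

\begin{proof}
Work with representations of the quiver, and put $\rho=\dim\Rep(\mu w)$.
Let $M$ have dimension vector $b$.
The pairs $(W,M\hookrightarrow W)$ form an affine bundle over the space of injective graded linear maps.
So, if there are any, they form an irreducible variety of dimension
$$
\rho+\mu\sum_nb_nw_n-2\mu\sum_nb_nw_{n+1}=\rho+\mu\theta_w(M).
$$
For $M=C$ and $\mu\gg0$, this variety is nonempty of dimension $\rho$.
It suffices to show, for each stable factor $N'$ of $N$, that $\Hom(N',W)=0$ at a general point of it.
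If not, consider the pairs $(W,f:C\oplus N'\to W)$ with $f$ injective on $C$ and nonzero on $N'$. They form a set of dimension at least $\rho+1$.
Those with $f$ injective have dimension at most $\rho$.
For the others, stability gives $\theta_w(\Ker f)\ge1$.
The possible kernels form a family independent of $\mu$, so these pairs have dimension at most $\rho-\mu+O(1)$.
This is a contradiction.
\end{proof}

Until Theorem \ref{noext}, assume $\cW\neq0$ and fix a simple object $N_0$ of $\cW$.
By Lemmas \ref{basic}(2) and \ref{cont}(1), both $N_0$ and $N_0^\vee$ are infinite-dimensional.

\begin{lem}\label{codim}
There are $\ell\ge2$ and a finite direct sum $N$ of shifts of $N_0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item If $N\perp W$, then the spaces $W_n$ with $|n|\le\ell$ are all zero or all nonzero.
\item Let $w$ be a dimension vector divisible by $\mu$, with $w_0\ne0$.
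Outside a closed subset of $\Rep(w)$ of codimension at least $\mu-1$, each $W$ with $N\perp W$ satisfies:
\begin{enumerate}[\rm(a)]
\item no submodule $W'$ has $N\perp W'$ and $0\ne W'_0\ne W_0$;
\item the action of $F$ on $W_{\ge-\ell}/W_{>\ell}$ does not extend to $U$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
For a module $W$ with dimension vector $w$, put $\delta_n=2w_{n+1}-w_n$ and $\delta^*_n=2w_n-w_{n+1}$.
We claim that there are $m$ and $\varepsilon>0$, depending only on $N_0$, with the following property.
For every $\ell$, if $N$ involves enough shifts of $N_0$, then $N\perp W$ implies:
\begin{enumerate}[\rm(i)]
\item for $-\ell\le n<\ell$, the map $W_n\to W_{n+1}^2$ given by $u,v$ is injective, and $W_n^2\to W_{n+1}$ is surjective;
\item among any $m$ consecutive such $n$, there is one with $\delta_n\ge\varepsilon(w_n+w_{n+1})$ and one with $\delta_n^*\ge\varepsilon(w_n+w_{n+1})$.
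\end{enumerate}
Vector space duality, with the degrees reversed and $N_0$ replaced by $N_0^\vee$, exchanges the two halves of each statement. So we prove the first halves.
A shift of $N_0$ maps onto $k(-n)$, which gives (i).
In particular $w_n/2\le w_{n+1}\le2w_n$, and (1) follows.
Let $N_0$ have generators and relations in $[0,m]$, and put $b_n=\dim(N_0)_n$.
Then $(N_0)_{\ge m}\cong F(-m)^{b_m}$ with $b_m>0$.
Taking Euler characteristics, $N_0(-j)\perp W$ gives
$$
b_mw_{j+m}=\sum_{n=0}^{m-1}b_n\delta_{j+n},
$$
and (ii) follows. We now take $\ell$ large compared with $m/\varepsilon^2$.

(a) Suppose that $W'$ exists, and let $w'$ and $w''$ be the dimension vectors of $W'$ and $W/W'$.
Both modules satisfy (i) and (ii), so $c_n=w'_nw''_n\ge\mu-1$ for $|n|\le\ell$.
Fix $w'$ and an interval $[i,j]$.
Counting subspaces and equations, the modules having such a submodule lie in codimension at least
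\begin{align*}
2\sum_{n=i}^{j-1}w'_nw''_{n+1}-\sum_{n=i}^jc_n
&=\sum_{n=i}^{j-1}w'_n\delta_n(w'')-c_j\\
&=\sum_{n=i}^{j-1}\delta_n^*(w')w''_{n+1}-c_i.
\end{align*}
Let $c_n$ attain its minimum on $[-\ell,\ell]$ at $n_0$.
If $n_0\ge0$, use the first expression on $[-\ell,n_0]$. Otherwise use the second on $[n_0,\ell]$.
By (ii), the codimension is at least $(\varepsilon\lfloor\ell/m\rfloor-1)c_{n_0}\ge\mu-1$.

(b) Let $w_n$ attain its minimum on $[-\ell,\ell]$ at $n_0$.
Conditions (i), (ii) and (b) are self-dual, so we may assume $n_0\le0$.
Suppose that the action extends.
For $n_0\le n<\ell$, let $r_{i,n}$ be the rank of $a_i$ on $W_n$. Set $r_{i,n_0-1}=0$ and
$$
h_{i,n}=w_n-r_{i,n}-r_{i,n-1}\ge0,\qquad d_n=\sum_ir_{i,n-1}-w_n.
$$
The differentials on $[n_0,\ell]$ with ranks $r_{i,n}$ form a variety of dimension $\sum_nr_{i,n}(w_{n+1}+h_{i,n})$, as one sees by choosing the maps in turn.
Hence the modules in question, with given ranks, lie in codimension at least $\sum_{n=n_0}^{\ell-1}T_n$, where
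\begin{align*}
T_n&=2w_nw_{n+1}-\sum_ir_{i,n}(w_{n+1}+h_{i,n})\\
&=w_{n+1}d_n+\sum_ih_{i,n}(w_{n+1}-r_{i,n}).
\end{align*}
We have $T_{n_0}\ge-2w_{n_0}^2$. For $n>n_0$, surjectivity in (i) gives $d_n\ge0$, and so $T_n\ge0$.
By injectivity in (i), the $a_i$ have no common kernel on $W_n$. Therefore
$$
h_{i,n}\le\sum_{j\ne i}r_{j,n}=d_{n+1}+w_{n+1}-r_{i,n}.
$$
Also $\delta_n^*=d_n+d_{n+1}+\sum_ih_{i,n}$.
Let $n_0<n<\ell-1$.
Either $d_n$ or $d_{n+1}$ is at least $\delta^*_n/10$, or else some $i$ has $h_{i,n}\ge\delta_n^*/4$ and $w_{n+1}-r_{i,n}\ge\delta_n^*/10$.
Since $w_{n+1}$ and $w_{n+2}$ are at least $\delta_n^*/6$, in every case $T_n+T_{n+1}\ge(\delta_n^*)^2/100$.
By (ii), the codimension is at least
$$
\Big(\frac{\varepsilon^2}{200}\Big\lfloor\frac{\ell-2}m\Big\rfloor-2\Big)w_{n_0}^2\ge\mu.\qedhere
$$
\end{proof}

Fix such $\ell$ and $N$, a matrix $p$ resolving $N$, and a finite interval $J$ containing $[-\ell,\ell]$ and the degrees of the rows and columns of $p$.
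Put $N^+=N\oplus N(-1)\oplus N(-2)$.
Call $W$ a {\it test module} if $N^+\perp W$, and either $W_0=0$ or each of $W$, $W(1)$, $W(2)$ satisfies (a) and (b).
Let $I$ be the interval $J+[-3,3]$.

\begin{lem}\label{dense}
Let finitely many test modules be given, one of them nonzero in every degree in $I$.
Then there is $Y\in\cA_I\setminus\cW$ such that $[Y]=0$ in $G$ and $Y\perp W$ for each given $W$.
\end{lem}

\begin{proof}
For a test module $W$, consider the $U$-module $\widehat W=\Hom_F(U,W)$.
Evaluation at $1$ and $a$ gives $\widehat W_n=W_n\oplus W_{n+1}$, with $a(y,y')=(y',0)$.
So $a$ is an exact differential on $\widehat W$, and there is an exact sequence of $F$-modules
$$
0\to W(1)\to\widehat W\to W\to0.
$$
Let $T'\subseteq T=\widehat W$ be a $U$-submodule with $N\perp T'$. We claim that $T'_0$ is $0$ or $T_0$.
We may assume $W_0\ne0$.
The kernel and the image of $T'\to W$ are again orthogonal to $N$, since $F$ is hereditary.
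By (1) and (a) of Lemma \ref{codim}, each of them is zero or everything on $[-\ell,\ell]$.
If the kernel is everything, applying $a$ gives $T'_0=T_0$.
If the kernel is zero, then (b) forces the image to be zero.
This proves the claim. It holds equally for $T=\widehat W(1)$.

Consider the algebra of operators on $\bigoplus_{n\in J}T_n$ generated by the maps $T_i\to T_j$ coming from $U$ and by the blocks of $p_T^{-1}$.
Its invariant subspaces are restrictions of submodules $T'$ as above.
So $T_{-1}$ and $T_0$ occur in a single composition factor.
By Burnside's theorem, every linear map $T_0\to T_{-1}$ belongs to this algebra.
By the usual linearization of sums and products \cite{Coh}, such a map is the value on $T$ of an expression
$$
h=xq^{-1}y.
$$
Here $x$, $q$, $y$ are a row, a matrix and a column over $U$, with row and column degrees in $J$, and $q$ is block triangular with diagonal blocks $p$ or $1$.

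Hence for each of the finitely many modules $T=\widehat W,\widehat W(1)$ there is an expression $h$ such that $ah$ is bijective on $aT_{-1}$.
A general linear combination $h=xq^{-1}y$ of these expressions works for all of them at once.
Then $ah+ha$ is bijective on $\widehat W_0$ for each $W$.
Indeed, the condition for $\widehat W$ gives this on $a\widehat W_{-1}$, and the condition for $\widehat W(1)$ gives it on $\widehat W_0/a\widehat W_{-1}\cong a\widehat W_0$.
Consider the matrix
$$
\zeta=\begin{pmatrix}q&0&y\\0&q&ya\\ax&x&0\end{pmatrix}
$$
over $U$, in which the degrees of the second $q$ are raised by one.
Its Schur complement is $-(ah+ha)$.
So $\Hom_F(\zeta,W)=\Hom_U(\zeta,\widehat W)$ is bijective for each $W$.

Over $F$, the map $\zeta$ is a map of free modules generated in degrees in $I$, and its kernel is a direct summand.
The test module which is nonzero throughout $I$ shows that this kernel vanishes.
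Thus $\zeta$ resolves a module $Y\in\cA_I$ with $Y\perp W$ for each $W$.
Its class is a sum of classes of shifts of $N$, and so vanishes in $G$.
If $Y\in\cW$, choose $\lambda$ with $N,Y\in\cW_\lambda$.
By Lemma \ref{cont}(3), both $q$ and $\zeta$ are invertible over $B_\lambda$.
Then $h$ defines an element of $B_\lambda$ with $ah+ha$ invertible, contradicting Lemma \ref{cont}(4).
\end{proof}

\begin{prop}\label{many}
Up to shift, $\ol\cW$ has infinitely many simple objects outside $\cW$.
\end{prop}

\begin{proof}
Suppose not. Then only finitely many of them lie in $\cA_I$, say $C_1,\dots,C_r$ with $r\ge0$.
Consider the modules $F(-n)$ for $n\in I$, together with the nonzero proper subobjects in $\cA_I$ of the $C_i$ and of the simple summands of $N^+$.
Their classes form a finite subset of $G_+\setminus\{0\}$.
By Lemma \ref{strict}, some linear form on $G$ is positive on this subset.
After scaling, it restricts to $\theta_w$ on $\cA_I$ for a strictly positive $w\in\mathbb N^I$.
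The $C_i$ and the simple summands of $N^+$ are then $w$-stable.

Consider the locus of $W\in\Rep(\mu w)$ with $N^+\perp W$ and $\Hom(C_i,W)\ne0$ for all $i$.
Direct sums of modules from Lemma \ref{perp} show that it is nonempty for arbitrarily large $\mu$.
It is cut out of an open set by $r$ determinants, so its codimension is at most $r$.
For $\mu>r+1$, Lemma \ref{codim} shows that it contains a test module $W^0$.

The nonnegative vectors $w'$ such that $N^+$ is $w'$-semistable form a rational polyhedral cone.
By Lemmas \ref{perp} and \ref{codim}, there are test modules $W^1,\dots,W^e$ whose dimension vectors $w^1,\dots,w^e$ generate it.
Apply Lemma \ref{dense} to $W^0,\dots,W^e$ to obtain $Y$.

For a subobject $L\subseteq Y$ in $\cA_I$ we have $\Ext^1(L,W^j)=0$, and so $\theta_{w^j}(L)\ge0$.
By duality of cones, $[L]$ is a nonnegative combination of $-[N^+]$ and the classes of free modules and of submodules of $N^+$.
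Thus $[L]\in G_+$, and $Y\in\ol\cW$ by Lemma \ref{basic}(1).
As $Y\notin\cW$, some $C_i$ is a composition factor of $Y$.
On the other hand, $\theta_w$ factors through $G$, so it vanishes on the subobjects of $Y$ in $\ol\cW$.
Hence these subobjects, and then all composition factors of $Y$, are orthogonal to $W^0$.
This contradicts $\Hom(C_i,W^0)\ne0$.
\end{proof}

\begin{thm}\label{noext}
The map $x\mapsto\tb_X(x)$ on $\CI(X)$ has no continuous extension $\CI(X)\cup Z\to\tsp(\db(X))$.
\end{thm}

\begin{proof}
Suppose that it has one, and keep the notation above.
If $\cW=0$, put $C_1=F/Fu$ and $C_2=F/Fv$.
Otherwise, use Proposition \ref{many} to choose simple objects $C_1,C_2$ of $\ol\cW$ outside $\cW$ which are not shifts of each other.
There are no nonzero maps between them and objects of $\cW$, since $\cW$ is closed under subobjects and quotients in $\ol\cW$.
Let $\cS$ represent the simple objects of $\cW_0$ up to shift.
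In both cases $\cS\cup\{C_1,C_2\}$ is a semibrick. Comparing composition factors gives
$$
\cW_0=\Filt(\cS\cup\{C_1\})\cap\Filt(\cS\cup\{C_2\}),
$$
which contradicts Lemma \ref{cont}(1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Art} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.
\bibitem{Av1} L. L. Avramov, \emph{Golod homomorphisms}, Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 59--78.
\bibitem{Av2} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.
\bibitem{Bal} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.
\bibitem{Bru} K. Br\"uning, \emph{Thick subcategories of the derived category of a hereditary algebra}, Homology Homotopy Appl. \textbf{9} (2007), 165--176.
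\bibitem{Coh} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.
\bibitem{EL} A. Elagin and V. A. Lunts, \emph{Derived categories of coherent sheaves on some zero-dimensional schemes}, arXiv:2002.06416.
\bibitem{GM} S. Greco and M. G. Marinari, \emph{Nagata's criterion and openness of loci for Gorenstein and complete intersection}, Math. Z. \textbf{160} (1978), 207--216.
\bibitem{Kin} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.
\bibitem{KV} I. Klep and J. Vol\v{c}i\v{c}, \emph{Free loci of matrix pencils and domains of noncommutative rational functions}, arXiv:1512.02648.
\bibitem{KM} T. Kobayashi and Y. Mifune, \emph{Uniform dominance of Golod local rings}, arXiv:2611.28910.
\bibitem{Mat} H. Matsui, \emph{Prime thick subcategories and spectra of derived and singularity categories of noetherian schemes}, Pacific J. Math. \textbf{313} (2021), 433--457; arXiv:2102.11317.
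\bibitem{Mat2} H. Matsui, \emph{Triangular spectra and their applications to derived categories of noetherian schemes}, arXiv:2301.03168.
\bibitem{Mk} H. Matsukawa, \emph{The spectrum of stable infinity categories with actions}, arXiv:2505.02724.
\bibitem{Pol} J. Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.
\bibitem{Rin} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.
\bibitem{Sch} A. H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.
\bibitem{SV} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.
\bibitem{Tak} R. Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), no. 9, 7259--7318.
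\end{thebibliography}

\end{document}
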